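\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist{nolistsep}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Hur}{\mathrm{HUR}}

\begin{document}

{\large\bfseries The complexity of the Hurwitz existence problem}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\emph{Abstract.} The Hurwitz existence problem asks which tuples of partitions occur as the ramification profiles of a connected branched cover of the sphere. We show that it is NP-hard when partitions are written with exponents and integers in binary, even for rational functions with three critical values. We then show that it belongs to NP for almost regular data, in which all parts take a fixed value in each partition apart from a list of exceptions. In particular, the problem for almost regular data of dihedral type is NP-complete. The proof also yields an algorithm that classifies the realisable almost regular data of any given non-Euclidean type, genus and number of exceptions.

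\medskip
\hrule

\setlength{\parskip}{0pt}
\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction} \label{sec:intro}

A connected branched cover $f\colon \Sigma \to \CP$ of degree $d$ determines a partition of $d$ over each branch point. If $\Sigma$ has genus $g$, then these partitions $\mu^{(1)}, \ldots, \mu^{(k)}$ obey the Riemann--Hurwitz formula
\begin{equation} \label{eq:rh}
\ell(\mu^{(1)}) + \cdots + \ell(\mu^{(k)}) = (k-2)d + 2 - 2g,
\end{equation}
where $\ell$ denotes the number of parts. We call any tuple of partitions of $d$ that satisfies equation~\eqref{eq:rh} for an integer $g \geq 0$ a \emph{branch datum}, and allow some of the partitions to be trivial. A datum is \emph{realisable} if it comes from a cover and \emph{exceptional} otherwise. By the Riemann existence theorem, realisability does not depend on the positions of the branch points. It amounts to the existence of $\sigma_1, \ldots, \sigma_k \in S_d$ for which
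\begin{itemize}
\item $\sigma_i$ has cycle type $\mu^{(i)}$;
\item $\sigma_1 \cdots \sigma_k$ is the identity; and
\item the group $\langle \sigma_1, \ldots, \sigma_k \rangle$ is transitive.
\end{itemize}

The problem of deciding which data are realisable goes back to Hurwitz~\cite{hur}. It has been solved for polynomials~\cite{tho}, for Laurent polynomials~\cite{pak09} and, in a recent preprint, for covers of prime degree~\cite{son-wen-zha}, as conjectured by Edmonds, Kulkarni and Stong~\cite{edm-kul-sto}. On the other hand, exceptional data arise in many ways~\cite{per-pet, zhe, pas-pet}, and it has been suggested that a complete solution is out of reach~\cite{wei-xin-zha}. Our aim is to give that impression a precise meaning.

Many of the known exceptions are \emph{almost regular}: each partition consists of one repeated part, together with a few others. Such data appear in the work of Pascali and Petronio~\cite{pas-pet}, Pakovich~\cite{pak26}, and Adrianov and Kreines~\cite{adr-kre}, from whom we borrow the term. They are specified by the degree and the irregular parts, which suggests the following decision problem.

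\begin{definition}
Fix a tuple $\ba = (a_1, \ldots, a_k)$ of positive integers with $k \geq 3$. An \emph{instance of type $\ba$} consists of integers $g$ and $d$ and a list of pairs $(i_1, m_1), \ldots, (i_s, m_s)$, where
\begin{itemize}
\item the genus $g$ is written in unary and all other integers are written in binary;
\item the partition $\mu^{(i)}$ of $d$ consists of the \emph{marked parts} $m_j$ with $i_j = i$, together with as many parts $a_i$ as are required; and
\item equation~\eqref{eq:rh} holds.
\end{itemize}
The problem $\Hur(\ba)$ is to decide whether the datum described by an instance of type $\ba$ is realisable.
\end{definition}

A marked part of $\mu^{(i)}$ may equal $a_i$. Every datum with $k$ partitions is described by an instance of type $\ba$, since one may mark all of its parts. Our first result shows that, unless $\mathrm{P} = \mathrm{NP}$, no criterion for realisability can be checked in time polynomial in the length of the datum in exponent notation.

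\begin{theorem}[Hardness] \label{thm:hard}
For every positive integer $c$, the problem $\Hur(2,2,c)$ is NP-hard, even for $g = 0$. Hence, it is NP-hard to decide whether three partitions, with their distinct parts and multiplicities written in binary, are the ramification profiles of a rational function with three critical values.
\end{theorem}

The reduction is short and uses classical ingredients. Most of the work lies in the matching upper bound. The degree may be exponential in the length of the instance, so the permutations $\sigma_1, \ldots, \sigma_k$ are too large to serve as a certificate. Nevertheless, short certificates exist for every type.

\begin{theorem}[Short certificates] \label{thm:np}
For every $\ba$, the problem $\Hur(\ba)$ belongs to NP. In particular, $\Hur(2,2,c)$ is NP-complete.
\end{theorem}

The form of the certificate depends on the sign of the orbifold Euler characteristic
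\[
\chi(\ba) = 2 - \sum_{i=1}^k \Big( 1 - \frac{1}{a_i} \Big).
\]
When it is positive, we encode covers by the words of a context-free language. This also shows that the classification of almost regular data, which has been pursued one family at a time, can be carried out mechanically.

\begin{theorem}[Effective classification] \label{thm:class}
Fix $\ba$ with $\chi(\ba) \neq 0$. For each choice of $g$ and $i_1, \ldots, i_s$, the set of vectors $(d, m_1, \ldots, m_s)$ that describe realisable data is defined by a finite Boolean combination of linear inequalities and congruences. There is an algorithm that computes such a description from $g$ and $i_1, \ldots, i_s$.
\end{theorem}

The hypothesis $\chi(\ba) \neq 0$ cannot be dropped, as we explain in Section~\ref{sec:data}.

Our results leave two questions open. We do not prove membership in NP when several different parts of a partition carry large exponents. Furthermore, Theorem~\ref{thm:hard} relies on binary notation, so it does not rule out an algorithm whose running time is polynomial in $d$. Indeed, we expect that there is one.

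\begin{conjecture}[Unary data] \label{con:unary}
For each $k$, the realisability of a datum with $k$ partitions can be decided in time polynomial in the degree.
\end{conjecture}

We have arranged the material in the following way.
\begin{itemize}
\item Section~\ref{sec:data} collects the closest earlier results and describes the cell decomposition of a cover.
\item Section~\ref{sec:hard} contains the proof of Theorem~\ref{thm:hard}.
\item Section~\ref{sec:words} treats the case $\chi(\ba) > 0$ of Theorem~\ref{thm:np} and proves Theorem~\ref{thm:class}.
\item Section~\ref{sec:flat} treats the case $\chi(\ba) = 0$ and completes the proof of Theorem~\ref{thm:np}.
\item Section~\ref{sec:unary} offers some evidence for Conjecture~\ref{con:unary}.
\end{itemize}

\section{Branch data: realisable, exceptional, and almost regular} \label{sec:data}

From now on the type $\ba$ is fixed, and all constants may depend on it. Every datum has at least three parts in total, so we may and do assume that $s \geq 2$, by marking further parts if necessary.

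\subsection*{Earlier results}

The obstruction behind Theorem~\ref{thm:hard} is the following.

\begin{theorem}[Pervova and Petronio~\cite{per-pet}] \label{thm:even}
If a realisable datum of genus $0$ has only even parts in $\mu^{(1)}$ and $\mu^{(2)}$, then each of the other partitions is a union of two partitions of $\frac{d}{2}$.
\end{theorem}

Pascali and Petronio introduced the use of spherical, Euclidean and hyperbolic orbifolds in the existence problem. In the Euclidean case, they found obstructions of an arithmetic nature.

\begin{theorem}[Pascali and Petronio~\cite{pas-pet}]
For $d = 4n+1$, the datum $(2^{2n}, 1), (4^n, 1), (4^n, 1)$ is realisable if and only if $d$ is a sum of two squares.
\end{theorem}

These degrees form an infinite set of density zero, which is not eventually periodic. So the conclusion of Theorem~\ref{thm:class} fails for $\ba = (2,4,4)$.

The closest complexity result known to us is due to Mattes, Ushakov and Wei{\ss}~\cite{mat-ush-wei}. They show that it is NP-complete to decide whether a product of given conjugacy classes of $S_d$ contains the identity. No transitivity is imposed there, so that result concerns possibly disconnected covers and does not apply to the Hurwitz problem.

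\subsection*{Hyperbolic types}

When $\chi(\ba)$ is negative, the degree is small and there is nothing to compress.

\begin{lemma} \label{lem:hyperbolic}
Every instance of type $\ba$ satisfies $-\chi(\ba) \, d \leq s + 2g - 2$.
\end{lemma}

\begin{proof}
The left side of equation~\eqref{eq:rh} is at most $s + \sum_i \frac{d}{a_i} = s + (\chi(\ba) + k - 2) d$.
\end{proof}

\subsection*{The cell decomposition of a cover}

Let $f\colon \Sigma \to \CP$ realise an instance, with profile $\mu^{(i)}$ over the point $y_i$. Draw a simple closed curve through $y_1, \ldots, y_k$ in this order and let $X$ be its preimage. This is a graph in $\Sigma$ with $kd$ edges, $2d$ faces and $(k-2)d + 2 - 2g$ vertices. A vertex over $y_i$ is given the \emph{colour} $i \in \mathbb{Z}/k\mathbb{Z}$. Each face is a $k$-gon, which we call \emph{positive} or \emph{negative} according to whether the colours increase or decrease anticlockwise around it. A vertex with ramification index $m$ is surrounded by $2m$ corners of faces. We choose distinct \emph{marked vertices} $v_1, \ldots, v_s$ corresponding to the marked parts, so that every unmarked vertex of colour $i$ has $2a_i$ corners.

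Conversely, suppose that a closed connected oriented surface is glued from $2d$ such coloured $k$-gons, in such a way that the gluing respects colours and always joins a positive face to a negative one. Sending the faces to the two hemispheres then defines a branched cover of degree $d$.

The sheets of the cover may be identified with the positive faces. The cycles of $\sigma_i$ then list the positive faces around the vertices of colour $i$.

\section{A reduction from the partition problem} \label{sec:hard}

Given positive integers $n_1, \ldots, n_t$ in binary with sum $2n$, the \emph{partition problem} asks whether some of them have sum $n$. It is NP-complete~\cite{kar}. Put $M = 2n+1$ and consider the three partitions of $2M$ given by
\begin{equation} \label{eq:family}
(2^M), \qquad (2t+2, 2^{M-t-1}), \qquad (2n_1, \ldots, 2n_t, 1, 1).
\end{equation}
Note that $M - t - 1 = 2n - t \geq 0$. There are $M + (M-t) + (t+2) = 2M+2$ parts altogether, so this is a datum of genus $0$.

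\begin{proposition} \label{prop:family}
The datum~\eqref{eq:family} is realisable if and only if $\sum_{j \in I} n_j = n$ for some $I \subseteq \{1, \ldots, t\}$.
\end{proposition}

One direction is a case of Theorem~\ref{thm:even}, and the other can be deduced from the results of Boccara~\cite{boc} and Zannier~\cite{zan}. We give direct proofs of both.

\begin{proof}
Let the rational function $f$ have these profiles over $\infty$, $0$ and $1$, respectively. Its zeros and poles have even order, so $f = h^2$ for a rational function $h$ of degree $M$. The third partition is the union of the profiles of $h$ over $1$ and $-1$. As $M$ is odd, each of these contains exactly one of the two parts equal to $1$. The other parts of the profile over $1$ have sum $2n$, which provides the set $I$.

Now suppose that $I$ is given. Divide $\{1, \ldots, M\}$ into consecutive intervals in two ways.
\begin{itemize}
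\item Start with an interval of length $1$ and continue with intervals of lengths $2n_j$ for $j \in I$.
\item Start with intervals of lengths $2n_j$ for $j \notin I$ and finish with an interval of length $1$.
\end{itemize}
Let $\alpha$ and $\beta$ be the permutations whose cycles are the intervals of the first and second divisions, each traversed in increasing order. Apart from $M$, the right endpoints of the intervals are odd in the first division and even in the second. So the set $E$ of all right endpoints has $t+1$ elements. Moreover, each $x < M$ is sent to $x+1$ by at least one of $\alpha$ and $\beta$, so these generate a transitive group.

The permutation $\gamma = \alpha^{-1} \beta$ fixes the $M-t-1$ points outside $E$. Since $\alpha$ and $\beta$ have $t+2$ cycles between them, equation~\eqref{eq:rh} for the triple $(\alpha, \gamma, \beta^{-1})$ shows that $\gamma$ has at most $M-t$ cycles, with equality precisely in genus $0$. Hence $E$ is a single cycle of $\gamma$ and the genus is $0$. We obtain a rational function $h$ of degree $M$ whose profiles over $1$, $0$ and $-1$ are the cycle types of $\alpha$, $\gamma$ and $\beta$, and which is unramified elsewhere. Then $h^2$ realises the datum~\eqref{eq:family}.
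\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Mark the part $2t+2$ and all parts of the third partition in~\eqref{eq:family}. This gives an instance of type $(2,2,c)$ that can be computed from $n_1, \ldots, n_t$ in polynomial time, as can the exponents in~\eqref{eq:family}. Now apply Proposition~\ref{prop:family}.
\end{proof}

\section{Spherical types and boundary words} \label{sec:words}

Throughout this section, we assume that $\chi(\ba) > 0$. We will cut a cover open into a disc and record the word that appears on its boundary. The cutting is a tree--cotree decomposition~\cite{epp}, followed by the pruning of trees that is familiar from the study of maps with one face~\cite{cha-mar-sch}. The following lemma ensures that the pruned trees have bounded size.

\begin{lemma} \label{lem:radius}
There is a constant $R$ such that, in any cover realising an instance of type $\ba$, every vertex of $X$ is joined to a marked vertex by a path with at most $R$ edges.
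\end{lemma}

\begin{proof}
The group $G = \langle x_1, \ldots, x_k \mid x_1 \cdots x_k \rangle$ acts transitively on the sheets, with $x_i$ acting as $\sigma_i$. Let $N$ be the normal closure of $x_1^{a_1}, \ldots, x_k^{a_k}$. Since $\chi(\ba) > 0$, the quotient $G/N$ is a finite cyclic or dihedral group, or one of $A_4$, $S_4$ and $A_5$. So $N$ has finite index and is finitely generated. It is therefore generated by finitely many elements of the form $w^{-1} x_i^{a_i} w$. Choose $R_0$ so that all of these words $w$ have length at most $R_0$, and so that every coset of $N$ contains a word of length at most $R_0$.

Call a sheet \emph{special} if the corresponding positive face has a marked vertex. Suppose that there is a sheet $p$ such that $wp$ is not special for any word $w$ of length at most $R_0$. Then each such $wp$ is fixed by every $x_i^{a_i}$, so the chosen generators of $N$ fix $p$. By transitivity, every sheet now has the form $wp$ with $w$ of length at most $R_0$. This is impossible, because special sheets exist.

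So every positive face is linked to a special one by a chain of at most $R_0 + 1$ faces, in which consecutive faces share a vertex. We may take $R = k(R_0+1)$.
\end{proof}

Introduce a \emph{corner letter} $c_i$ for each colour $i$ and a \emph{side letter} $[i,j]$ for each ordered pair of colours with $j = i \pm 1$. The \emph{reverse} of $e = [i,j]$ is $\bar{e} = [j,i]$. If $e = [i, i+\epsilon]$ with $\epsilon = \pm 1$, then the anticlockwise boundary of a face with side $e$ reads $e \, \rho(e)$, where
\[
\rho(e) = c_{i+\epsilon} \, [i+\epsilon, i+2\epsilon] \, c_{i+2\epsilon} \, \cdots \, [i-\epsilon, i] \, c_i.
\]
A \emph{tree of faces} is a disc that is built from one face by repeatedly attaching a new face along a single boundary side. Its \emph{boundary word} lists its boundary sides and all corners of its faces in anticlockwise order, starting with a side. Attaching a face along the side $e$ replaces that letter with $\rho(\bar{e})$. Hence, the boundary words form the language $L_0$ generated by the context-free grammar with start symbol $N_0$ and productions
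\begin{equation} \label{eq:grammar}
N_0 \to e \, \widehat{\rho}(e), \qquad \qquad N_e \to e, \qquad \qquad N_e \to \widehat{\rho}(\bar{e}).
\end{equation}
Here, $e$ runs over the side letters and $\widehat{\rho}$ is obtained from $\rho$ by replacing each side letter $e'$ with the nonterminal $N_{e'}$.

The next two definitions describe how the boundary is glued up again.

\begin{definition}
There are no branch words of height $0$. A \emph{branch word of height at most $h$} is a word
\[
[i,j] \; c_j \, w_1 \, c_j \, w_2 \, \cdots \, c_j \, w_{2a_j-1} \, c_j \; [j,i],
\]
in which each $w_r$ is either empty or a branch word of height at most $h-1$. Let $W$ be the finite set of branch words of height at most $R$.
\end{definition}

\begin{definition}
A \emph{skeleton of size $n \geq 1$} consists of the following.
\begin{itemize}
\item A sequence $e_1, \ldots, e_{2n}$ of side letters, indexed cyclically, in which $e_t$ ends with the colour that begins $e_{t+1}$. We assign this colour to the \emph{gap} between $e_t$ and $e_{t+1}$.
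\item A pairing of the positions $1, \ldots, 2n$ under which paired letters are reverses of each other. We identify the gap before each letter with the gap after its partner, and call the resulting classes of gaps \emph{vertices}. Each vertex has a well-defined colour.
\item A choice of distinct vertices $v_1, \ldots, v_s$ with colours $i_1, \ldots, i_s$.
\end{itemize}
\end{definition}

Given a skeleton $K$, introduce a new corner letter $z_v$ for each vertex $v$, and let $v(t)$ be the vertex that contains the gap after $e_t$. Define $L(K)$ to be the set of words
\begin{equation} \label{eq:word}
e_1 \, u_1 \, e_2 \, u_2 \, \cdots \, e_{2n} \, u_{2n}, \qquad \text{where } u_t \in \big( W \cup \{ z_{v(t)} \} \big)^*,
\end{equation}
that belong to $L_0$ once each $z_v$ is replaced by the letter $c_i$ of the same colour. As usual, the star denotes the set of all finite concatenations.

\begin{proposition} \label{prop:words}
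An instance of type $\ba$ is realisable if and only if there is a skeleton $K$ of size at most $(2R+1)(s+2g-1)$ and a word in $L(K)$ such that
\begin{enumerate}[label=(\roman*)]
\item the total number of corner letters, old and new, is $2kd$;
\item the letter $z_{v_j}$ occurs $2m_j$ times, for $j = 1, \ldots, s$; and
\item for every other vertex $v$ of $K$, the letter $z_v$ occurs $2a_i$ times, where $i$ is the colour of $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a cover that realises the instance. At each unmarked vertex of $X$, choose an edge leading to a vertex that is closer to the set of marked vertices. These edges form a spanning forest $F$, whose trees are rooted at the marked vertices and have height at most $R$ by Lemma~\ref{lem:radius}. A forest does not separate $\Sigma$, so the dual graph of $X$ has a spanning tree $T$ that crosses no edge of $F$. The number of \emph{leftover} edges of $X$, which neither belong to $F$ nor are crossed by $T$, is
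\[
kd - \big( (k-2)d + 2 - 2g - s \big) - (2d-1) = s + 2g - 1 \geq 1.
\]
Let $Y$ be the union of $F$ and the leftover edges. Cutting $\Sigma$ along $Y$ produces a tree of faces. So $Y$ is a connected graph with one face, and the boundary word of the tree of faces follows the walk around that face.

Let $Y_0$ consist of the marked vertices, the leftover edges, and the paths in $F$ from the endpoints of the leftover edges to the marked vertices. It has at most $(2R+1)(s+2g-1)$ edges. A vertex outside $Y_0$ is unmarked, meets no leftover edge, and has no descendant in $Y_0$. Thus, $Y$ is obtained from $Y_0$ by attaching trees of height at most $R$, and $Y_0$ is also connected with one face. The walk around $Y_0$ defines a skeleton $K$ whose vertices are those of $Y_0$.

Suppose that the walk around $Y$ arrives for the first time at a vertex of colour $j$ outside $Y_0$. Before returning along the same edge, it passes all $2a_j$ corners at that vertex. Two successive corners are separated either by an edge crossed by $T$, which contributes no letters, or by an edge of $F$ leading to a child. By induction on the height, this part of the walk spells a branch word. If we start reading at $e_1$ and write $z_v$ for each corner at a vertex $v$ of $Y_0$, then the boundary word takes the form~\eqref{eq:word}. Conditions (i)--(iii) follow by counting corners.

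Conversely, take a word as in the statement, together with a factorisation~\eqref{eq:word}. It describes the boundary of a tree of faces, which has $2d$ faces by (i). Glue the sides $e_1, \ldots, e_{2n}$ according to the pairing of $K$. Also glue the first side of each branch word to its last side, and do the same for all branch words nested within it. Every side is glued to one with the reverse letter, so we obtain a closed connected oriented surface and a branched cover of degree $d$.

It remains to identify its vertices. Gluing up a branch word identifies the points immediately before and after it. Therefore, the $2a_j$ displayed corners in the definition of a branch word make up one vertex, with ramification index $a_j$. Likewise, the letters $z_{v(t)}$ in $u_t$ all lie at one point, and these points are identified with each other exactly as the gaps of $K$ are. So the remaining vertices are those of $K$, and their ramification indices are prescribed by (ii) and (iii). The cover has the required profiles, and its genus is $g$ by equation~\eqref{eq:rh}.
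\end{proof}

Proposition~\ref{prop:words} refers to a word only through the number of times that each letter occurs. For context-free languages, these numbers are governed by Parikh's theorem~\cite{par}. We need the following form of it.

\begin{theorem}[Esparza~\cite{esp}; Verma, Seidl and Schwentick~\cite{ver-sei-sch}] \label{thm:parikh}
Assign a non-negative integer $n_p$ to each production $p$ of a context-free grammar. There is a derivation of a terminal word from the start symbol that uses each $p$ exactly $n_p$ times if and only if the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item When each $p$ is counted $n_p$ times, every nonterminal occurs as often on left sides as on right sides, except that the start symbol occurs once more on left sides.
\item The left side of every production with $n_p > 0$ is reachable from the start symbol using only productions with $n_p > 0$.
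\end{enumerate}
\end{theorem}

\begin{proposition} \label{prop:spherical}
If $\chi(\ba) > 0$, then $\Hur(\ba)$ belongs to NP.
\end{proposition}

\begin{proof}
Let $K$ be a skeleton of size $n$. In the grammar~\eqref{eq:grammar}, replace $c_i$ with a nonterminal that produces either $c_i$ or any letter $z_v$ of colour $i$. This gives a grammar with $O(n)$ productions, whose right sides have length at most $2k$. Since $W$ is a fixed finite set, the words of the form~\eqref{eq:word} are recognised by a nondeterministic finite automaton with $O(n)$ states and no empty transitions.

The language $L(K)$ is the intersection of these two languages. The standard product construction~\cite{bar-per-sha}, which decorates each nonterminal with a pair of states, produces a grammar for $L(K)$ in time $n^{O(k)}$. Apart from those for the start symbol, each of its productions has as right side a single letter or at least two symbols. A word satisfying (i) has length at most $4kd$, so any derivation of it has $O(d)$ steps.

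The certificate consists of a skeleton of size at most $(2R+1)(s+2g-1)$ and integers $n_p = O(d)$, written in binary, for the productions of this grammar. Its length is polynomial in $s + g + \log d$. The number of occurrences of each letter is a linear function of the $n_p$. So conditions (a), (b) and (i)--(iii) can all be checked in polynomial time. By Proposition~\ref{prop:words} and Theorem~\ref{thm:parikh}, a certificate passing these checks exists if and only if the instance is realisable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $s < 2$, then at least two partitions have no marked part. Marking one part in each expresses the required set as a slice of the corresponding set for $s+2$. So we may keep our assumption that $s \geq 2$.

If $\chi(\ba) < 0$, then Lemma~\ref{lem:hyperbolic} bounds the degree, and the set is finite and can be found by exhaustive search. If $\chi(\ba) > 0$, then we can list the finitely many skeletons allowed by Proposition~\ref{prop:words} and compute their grammars. Conditions (a) and (i)--(iii) are linear equations in $d$, the $m_j$ and the $n_p$, while (b) depends only on which $n_p$ vanish. The requirement that $(d, m_1, \ldots, m_s)$ describe a datum of genus $g$ consists of linear conditions and congruences. Thus, we can write down a formula of Presburger arithmetic that defines the set. Quantifier elimination~\cite{pre} converts it into the stated form.
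\end{proof}

\section{Euclidean types and flat triangles} \label{sec:flat}

When $\chi(\ba) = 0$, a vertex can be far from every marked vertex, so the previous argument does not apply. Instead, we regard the cover as a flat surface with cone points and lattice coordinates, as Thurston did for triangulations of the sphere~\cite{thu}.

The entries of $\ba$ that exceed $1$ are, up to order, $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Let $q$ be $2$, $3$, $4$ or $6$, respectively. Let $\Lambda$ be the ring of Gaussian integers if $q \in \{2,4\}$ and the ring of Eisenstein integers otherwise, and put
\[
\Gamma = \{ z \mapsto \zeta z + w \mid \zeta^q = 1 \text{ and } w \in \Lambda \}.
\]
The quotient $\mathbb{C}/\Gamma$ is a sphere, and we write $\varpi\colon \mathbb{C} \to \CP$ for the quotient map. Fix points $\xi_1, \ldots, \xi_k \in \mathbb{Q}\Lambda$ in distinct orbits, such that the stabiliser of $\xi_i$ has order $a_i$. These represent all orbits with non-trivial stabiliser, and we take $y_i = \varpi(\xi_i)$ as our branch points. The sphere inherits a flat metric of some area $A$, with cone angle $2\pi/a_i$ at $y_i$.

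We will use the existence of Delaunay triangulations.

\begin{theorem}[\cite{mas-smi, bob-spr}] \label{thm:delaunay}
Let $S$ be a non-empty finite subset of a closed connected flat cone surface that contains all of the cone points. Then the surface can be glued from non-degenerate Euclidean triangles with vertex set $S$, each of which is inscribed in a locally isometrically immersed disc whose interior avoids $S$.
\end{theorem}

The radius of such a disc is at most the distance from its centre to $S$. So the sides of the triangles are no longer than twice the diameter of the surface.

\begin{proposition} \label{prop:flat}
If $\chi(\ba) = 0$, then $\Hur(\ba)$ belongs to NP.
\end{proposition}

\begin{proof}
The certificate consists of $2s+4g-4$ non-degenerate triangles in $\mathbb{C}$, a pairing of their sides, and a label in $\{1, \ldots, s\}$ at each corner. The coordinates are required to have size $O(d)$, and the following conditions must hold.
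\begin{itemize}
\item Each corner with label $j$ lies in the orbit $\Gamma \xi_{i_j}$.
\item Each side is carried to its partner by an element of $\Gamma$, in a way that reverses the boundary orientations.
\item The surface obtained by gluing is connected, and the labels give a bijection from its vertices to $\{1, \ldots, s\}$.
\item The total angle at the vertex with label $j$ is $2\pi m_j / a_{i_j}$, and the total area is $dA$.
\end{itemize}
Points of the orbits $\Gamma \xi_i$ have bounded denominators, so the length of the certificate is polynomial in $s + g + \log d$.

Suppose that $f\colon \Sigma \to \CP$ realises the instance, and pull back the flat metric. The area of $\Sigma$ is $dA$ and the angle at $v_j$ is $2\pi m_j/a_{i_j}$. Outside $S = \{v_1, \ldots, v_s\}$, the local degree of $f$ agrees with that of $\varpi$ over the same point. So near each point of $\Sigma \setminus S$, we have $f = \varpi \circ \phi$ for an orientation-preserving local isometry $\phi$, which is unique up to composition with an element of $\Gamma$. In particular, $S$ contains all cone points. As $\Sigma$ is a connected union of $2d$ faces of bounded diameter, its diameter is $O(d)$.

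Apply Theorem~\ref{thm:delaunay} to $S$. By Euler's formula there are $2s+4g-4$ triangles, and their sides have length $O(d)$. A triangle with its corners removed is simply connected, so a chart $\phi$ continues over it and identifies it with a triangle in $\mathbb{C}$. By continuity, a corner at $v_j$ is sent into $\Gamma \xi_{i_j}$. The charts on the two sides of an edge differ by an element of $\Gamma$. After translating each triangle by an element of $\Lambda$ to bring it near the origin, we have a certificate.

Conversely, suppose that the first three conditions hold. The restrictions of $\varpi$ to the triangles then combine to give a continuous map $f$ from the glued surface to $\CP$. It is holomorphic away from the vertices, and hence everywhere. Away from the vertices, its local degree is $a_i$ over $y_i$ and $1$ elsewhere. The vertex with label $j$ lies over $y_{i_j}$, and its total angle is $2\pi/a_{i_j}$ times the local degree of $f$ there. The degree of $f$ is the total area divided by $A$. So the last condition says precisely that $f$ has degree $d$ and the prescribed marked parts.

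The first three conditions and the area condition can be checked in polynomial time by exact arithmetic in $\mathbb{Q}\Lambda$. Once they hold, each total angle is an integer multiple of $2\pi/q$. It is therefore determined by computing each of the $O(s+g)$ angles to within a small constant multiple of $1/(s+g)$, which also takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Propositions~\ref{prop:spherical} and~\ref{prop:flat} cover the case $\chi(\ba) \geq 0$. If $\chi(\ba) < 0$, then $d = O(s+g)$ by Lemma~\ref{lem:hyperbolic}, and the permutations $\sigma_1, \ldots, \sigma_k$ themselves form a certificate of polynomial length. The final assertion follows from Theorem~\ref{thm:hard}.
\end{proof}

\section{A conjecture on unary data} \label{sec:unary}

If the degree is written in unary, then the existence problem belongs to NP, since one can exhibit the permutations. Conjecture~\ref{con:unary} predicts that it belongs to P. We have no proof of this, but the following observations are consistent with it.

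First, the hard instances of Section~\ref{sec:hard} become easy in unary. By Proposition~\ref{prop:family}, it suffices to compute the subset sums of $n_1, \ldots, n_t$, which takes $O(td)$ steps by dynamic programming.

Second, the conjecture holds for instances of any fixed type in which $s+g$ is bounded. For $\chi(\ba) \neq 0$, Theorem~\ref{thm:class} even gives a running time polynomial in $\log d$. For $\chi(\ba) = 0$, there are only $d^{O(1)}$ candidates for the certificate of Proposition~\ref{prop:flat}, and one can test them all.

Finally, by~\cite{son-wen-zha} there is nothing to decide in prime degree beyond equation~\eqref{eq:rh}.

\end{document}
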